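\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bbR}{\mathbb R}
\newcommand{\calE}{\mathcal E}
\newcommand{\calF}{\mathcal F}
\newcommand{\calL}{\mathcal L}
\newcommand{\calR}{\mathcal R}
\newcommand{\calS}{\mathcal S}
\newcommand{\calU}{\mathcal U}
\newcommand{\bfE}{\mathbf E}
\newcommand{\bfN}{\mathbf N}
\newcommand{\frn}{\mathfrak n}
\newcommand{\ud}{\mathrm d}
\newcommand{\ep}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}

\title[Global solutions of the free boundary hard phase model]{Global solutions of the free boundary hard phase model in Minkowski background: scattering, Newtonian limit and rigidity}
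\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the long time behavior of a hard phase fluid body surrounded by vacuum in Minkowski spacetime. Without symmetry assumptions, we construct smooth solutions which exist for all future time, with positive pressure and the Taylor sign condition. They spread into thin sheets whose limiting shape and mass distribution can be prescribed freely. The construction also covers other barotropic liquids and is uniform in the speed of light, which gives a Newtonian limit on an infinite time interval. In spherical symmetry we determine all global hard phase solutions. For each particle number $\bfN$ and energy $\bfE>\bfN$ there is exactly one, up to time translation, and every other solution has a finite lifespan.
\end{abstract}
\maketitle

\section{Introduction}

Let $(\bbR^{1+3},m)$ be Minkowski spacetime, with coordinates $x^0=ct$ and $x\in\bbR^3$. The hard phase of Christodoulou's two-phase model \cite{Ch} is an irrotational perfect fluid in which sound travels at the speed of light $c$. A body of this fluid in vacuum is described by a spacetime region $\Omega$ and a future-directed timelike vectorfield $V$ satisfying
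\begin{equation}\label{eq:hp}
\begin{cases}
\nabla_\mu V^\mu=0,\quad \ud V=0,\quad \sigma^2:=-V_\mu V^\mu&\text{in }\Omega,\\
\sigma^2=c^4,\quad V\text{ is tangent to }\partial\Omega&\text{on }\partial\Omega.
\end{cases}
\end{equation}
The pressure is $\frac12(\sigma^2-c^4)$, and the model applies as long as it is positive inside the body. Miao, Shahshahani and Wu \cite{MSW} proved that \eqref{eq:hp} is locally well-posed under the Taylor sign condition, which asks that $\nabla\sigma^2\neq0$ on $\partial\Omega$. They also proved that on a short interval of the time $t$ the solutions converge, as $c\to\infty$, to motions of an incompressible liquid.

This paper concerns what happens as $t\to\infty$. The first question is whether a bounded body can stay smooth and under positive pressure forever. Two facts work against this. Sound waves cannot leave the body, so they do not disperse. Also, the volume of a liquid stays bounded while its diameter grows linearly, so the geometry of any global solution must degenerate. We show that global solutions nevertheless exist in great variety, and that in spherical symmetry they can all be listed.

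We use a formulation which contains $c=\infty$ and other equations of state. Put $\lambda=1/c\geq0$ and write $V=(c^2-\phi_t,\,c\nabla\phi)$, where from now on $\nabla$ is the spatial gradient. Define
\begin{equation}\label{eq:defs}
q=-\phi_t-\tfrac12|\nabla\phi|^2+\tfrac12\lambda^2\phi_t^2,\qquad \gamma=1-\lambda^2\phi_t,\qquad v=\gamma^{-1}\nabla\phi,\qquad Df=f_t+v\cdot\nabla f .
\end{equation}
Then $\sigma^2=c^4+2c^2q$, and $v$ is the fluid velocity. For a barotropic liquid the pressure is a constant multiple of $P(q)$, where $P(0)=0$ and $P'(0)=1$. The sound speed $c_s$ is given by $c_s^{-2}=\lambda^2+(1+2\lambda^2q)P''/P'$. We assume that $P\in C^\infty(\bbR)$, and that
\[
\text{either}\quad P(q)=q,\qquad\text{or}\quad P'>0\ \text{ and }\ P''>0 .
\]
The first case is the hard phase if $\lambda>0$ and the incompressible liquid if $\lambda=0$. The second case covers liquids with $0<c_s<c$, including Newtonian compressible liquids.

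By a \emph{solution} we mean a smooth family of embeddings $X(t,\cdot):B\to\bbR^3$ of a smooth compact connected domain $B$, with images $\Omega_t$, and a function $\phi$ which is smooth up to the boundary, such that
\begin{equation}\label{eq:main}
\partial_tX=v(t,X),\qquad (P'(q)\gamma)_t+\nabla\cdot(P'(q)\nabla\phi)=0\ \text{ in }\Omega_t,\qquad q=0\ \text{ on }\partial\Omega_t,
\end{equation}
and
\begin{equation}\label{eq:phys}
\gamma>0,\qquad q>0\ \text{ in the interior of }\Omega_t,\qquad \nabla q\neq0\ \text{ on }\partial\Omega_t .
\end{equation}
For $P(q)=q$ the system \eqref{eq:main} is \eqref{eq:hp}. A solution is \emph{global} if it is defined for all large $t$.

Our solutions are specified by their behavior at infinity. A set of \emph{scattering data} $(\Sigma,H,S)$ consists of:
\begin{itemize}
\item an embedded surface $\Sigma$ without boundary in the velocity space $\{\xi\in\bbR^3:\lambda|\xi|<1\}$, with a unit normal field $N$ and area element $\ud A$;
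\item a function $H\in C^\infty(\Sigma)$ such that $\{H\geq0\}$ is nonempty, compact and connected, and $\ud H\neq0$ where $H=0$;
\item a function $S\in C^\infty(\bbR^3)$.
\end{itemize}
The set $\{H\geq 0\}$ may be a closed surface or a surface with boundary, of any genus. We set
\[
\Gamma(\xi)=(1-\lambda^2|\xi|^2)^{-1/2},\qquad b(\xi)=(\nabla S)(\Gamma(\xi)\xi),\qquad g(y)=1-\lambda^2(y\cdot N(y))^2,
\]
and $B=\{(y,\zeta)\in\Sigma\times\bbR:\zeta^2\leq H(y)\}$.

\begin{theorem}\label{thm:main}
Let $\lambda\geq0$. For any scattering data there are $t_0$ and a solution of \eqref{eq:main}--\eqref{eq:phys} on $[t_0,\infty)$ such that, uniformly on $B$ as $t\to\infty$,
\begin{equation}\label{eq:asym}
\begin{gathered}
X(t,y,\zeta)=ty+b(y)+O(t^{-2}),\qquad v(t,X)=y+O(t^{-3}),\\
X^*\ud x\to\ud A\,\ud\zeta,\qquad t^6q(t,X)\to\frac{3\Gamma(y)^2}{g(y)}\,(H(y)-\zeta^2).
\end{gathered}
\end{equation}
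The functions $t^{-1}X$ and $t^{-1}\phi(t,X)$ are smooth in $(1/t,y,\zeta)$ up to $1/t=0$. Their Taylor series at $1/t=0$ are computed from the data in Section~\ref{sec:approx}, and the solution is the only one with these series.
\end{theorem}

\begin{remark}
The body becomes a sheet of thickness about $2\sqrt H\,t^{-2}$, with a smooth rounded edge over $\{H=0\}$. No symmetry or smallness is required of the data, and the velocities may be arbitrarily close to $c$.
\end{remark}

The next theorem is a Newtonian limit without restriction on the length of the time interval.

\begin{theorem}\label{thm:limit}
Fix $P$ and $(\Sigma,H,S)$ with $\Sigma$ bounded. Suppose that the solution of Theorem~\ref{thm:main} for $\lambda=0$ extends to an interval $[t_*,\infty)$. Then so do the solutions for all small $\lambda>0$. As $\lambda\to0$, the functions $\langle t\rangle^{-1}X$, $v(t,X)$ and $\langle t\rangle^6q(t,X)$ converge to their values at $\lambda=0$, uniformly on $[t_*,\infty)\times B$ with all derivatives.
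\end{theorem}

In particular the body need not be thin initially.

\begin{corollary}\label{cor:ball}
For all large $c$ there is a global hard phase solution whose initial domain tends smoothly to the unit ball as $c\to\infty$.
\end{corollary}

The remaining results are about arbitrary global solutions of the hard phase model, and we state them for $c=1$. The energy density is $T^{00}=\frac12(\gamma^2+|\nabla\phi|^2+1)$. The particle number $\bfN=\int_{\Omega_t}\gamma\,\ud x$ and the energy $\bfE=\int_{\Omega_t}T^{00}\ud x$ are conserved, and $\bfE>\bfN>0$.

\begin{theorem}\label{thm:final}
For every global hard phase solution, the image of the measure $T^{00}\ud x$ on $\Omega_t$ under $x\mapsto x/t$ has a weak limit as $t\to\infty$. The limits which arise from bodies diffeomorphic to a ball are weakly dense among all finite nonnegative measures on $\{|\xi|\leq1\}$.
\end{theorem}

\begin{theorem}\label{thm:rigid}
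Let $\bfE>\bfN>0$. Up to translations in time and additive constants in $\phi$, there is exactly one maximally extended, spherically symmetric, global hard phase solution with particle number $\bfN$ and energy $\bfE$. It is the hollow shell given by Theorem~\ref{thm:main} for
\begin{equation}\label{eq:shell}
\Sigma=\{|\xi|=v_\infty\},\qquad \Gamma=(1-v_\infty^2)^{-1/2}=\bfE/\bfN,\qquad 8\pi v_\infty^2\Gamma\sqrt H=\bfN,\qquad S=0 .
\end{equation}
\end{theorem}

\begin{remark}\label{rem:unstable}
Thus every other spherically symmetric solution, large or small, loses smoothness, embeddedness or \eqref{eq:phys} in finite time. In particular Theorem~\ref{thm:main} cannot in general be improved to global existence for a neighborhood of the initial data.

To see this, take the Cauchy data of a shell. Keep $\gamma$ fixed, and change $\phi_r$ slightly on a compact subset of the interior while preserving $\int\phi_r^2\,\ud x$. This does not change $\bfN$, $\bfE$ or the compatibility conditions. A global solution with the new data would be a time translate of the shell, with the same velocity of the outer boundary at the initial time. That velocity is strictly increasing (Section~\ref{sec:rigid}), so the translation would be zero, which is impossible.
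\end{remark}

We do not classify global solutions without symmetry, and we do not include gravity.

\subsection{Earlier works}
Local existence for compressible liquids is due to Lindblad \cite{Lin}; see also the recent work \cite{LZ}. For relativistic liquids, besides \cite{MSW}, see Trakhinin \cite{Tra}, Oliynyk \cite{Oli}, and Ginsberg and Lindblad \cite{GL}. The coupling to Einstein's equations was treated in \cite{MS,HHM}. In that setting there are static stars, whose linear stability and instability were studied in \cite{FS,HM,HX}. Nonlinear instability at large central density is proved in \cite{HM}.

Global solutions are known for several neighboring problems. For three-dimensional water waves they come from dispersion along an unbounded surface \cite{Wu,GMS}. For incompressible drops there are explicit ellipsoidal solutions, which go back to Dirichlet; see \cite{LH,Sid2}. For gases, expansion in all directions makes the density decay. This was exploited by Sideris \cite{Sid2}, Had\v zi\'c and Jang \cite{HJ}, and Shkoller and Sideris \cite{SS}, and for spherically symmetric relativistic gases by Disconzi, Hu and Luo \cite{DHL}. Linear growth of the diameter of a global solution was shown by Sideris \cite{Sid1}, with a relativistic version in \cite{WH}.

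To our knowledge, no global solution satisfying \eqref{eq:phys} was previously known for a bounded compressible liquid without gravity, relativistic or not.

\subsection{Main ideas}
\subsubsection{Global existence}
We construct the solution backwards from infinity, starting from an accurate approximate solution. This strategy is familiar from dispersive equations, see for instance \cite{Mer}. The approximate solution is a power series in $1/t$ and in the distance $z$ from a freely moving sheet. The boundary is sought as the zero set of a quadratic polynomial in $z$, and the boundary conditions are imposed as divisibility by that polynomial. As a result the edge of the sheet needs no separate treatment.

In terms of Alinhac's good unknown \cite{Ali}, the linearized problem is a wave equation with a boundary condition of second order in time. We use two ideas of \cite{MSW}: the energy which couples the interior with the boundary, and the recovery of spatial derivatives from material derivatives by elliptic estimates. The new difficulty is that the thickness, the radius of curvature of the edge and the Taylor coefficient all tend to zero. However, the coefficients of the energy change along the flow at the relative rate $O(1/t)$. From this we deduce that up to time $T$ each derivative costs a \emph{fixed} power of $T$, uniformly in $\lambda$.

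We then apply Moser's iteration \cite{Mos} with an approximate inverse, as in \cite{Zeh}; compare the local results \cite{Lin,Tra}. At the step with frequency $\Lambda$ we correct the error only up to a time $T$ which is a small power of $\Lambda$. The degeneration of the domain then amounts to a slight increase of the frequency, which the iteration tolerates.

\subsubsection{Rigidity}
In spherical symmetry, positivity of the pressure makes the outer radius convex and the inner radius concave in time. Since the volume is bounded, this gives convergence at a definite rate for every global solution. We then compare two global solutions in Christodoulou's comoving coordinates \cite{Ch}. After a cancellation, the leading term in the energy of their difference has a sign, because the thinning of the shell amplifies sound waves. A difference which tends to zero must therefore vanish.

\subsection{Notation and conventions}
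We write $s=1/t$ and $\langle t\rangle=(1+t^2)^{1/2}$. We identify $B$ with a domain in $\bbR^3$ by $(y,\zeta)\mapsto y+\epsilon\zeta N(y)$, with $\epsilon$ small and fixed. Its points are denoted by $\beta$ and its outer unit normal by $\nu$.

Functions on $\Omega_t$ are regarded as functions of $(t,\beta)$ through $X$. The subscript $t$ and $\nabla$ denote Eulerian derivatives. A dot or $\partial_t$ denotes the time derivative at fixed $\beta$, and $\partial$ and $\dv$ act in $\beta$. A function on $[t_0,\infty)\times B$ is \emph{regular} if it is smooth in $(s,\beta)$ up to $s=0$. It is \emph{negligible} if it also vanishes to infinite order at $s=0$.

For a multi-index $\alpha=(\alpha_0,\alpha')$ in $(t,\beta)$ and $\Lambda\geq1$, let
\[
[\alpha]=\alpha_0+3|\alpha'|,\qquad \|f\|_{k,\Lambda}=\max_{|\alpha|\leq k}\Lambda^{-[\alpha]}\sup|\partial^\alpha f| .
\]
On $\partial B$ we use tangential derivatives in a fixed atlas.

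\section{The Approximate Solution}\label{sec:approx}

\subsection{The formal expansion}
For large $t$ and $\xi$ near $\{H\geq0\}$, the relation $x=t\xi+b(\xi)$ defines coordinates $(s,\xi)$. Let
\[
\varpi=\Gamma\xi,\qquad e=\frac{|\varpi|^2}{1+\Gamma},\qquad \phi^*=\varpi\cdot x-te-S(\varpi).
\]
Since $\partial e/\partial\varpi=\xi$, we have $\nabla\phi^*=\varpi$ and $\phi^*_t=-e$. Thus $\phi^*$ has $q=0$, $\gamma=\Gamma$ and $v=\xi$, and describes free motion. We look for
\[
\phi=\phi^*+t\Psi(s,\xi).
\]
For a function $f(s,\xi)$,
\[
t\nabla f=(I+sb')^{-\mathsf T}\nabla_\xi f,\qquad tf_t=-s\partial_sf-\xi\cdot t\nabla f,\qquad tDf=-s\partial_sf+(v-\xi)\cdot t\nabla f.
\]
Hence $q,\gamma,v$ are smooth functions of $(s,\xi,\Psi,s\partial_s\Psi,\nabla_\xi\Psi)$. Likewise
\[
\calR:=t\big((P'\gamma)_t+\nabla\cdot(P'\nabla\phi)\big)=P'\,t(\Delta\phi-\lambda^2\phi_{tt})+P''\gamma\,tDq
\]
is a quasilinear second order expression in $s\partial_s$ and $\nabla_\xi$, with smooth coefficients. Explicitly,
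\begin{equation}\label{eq:qPsi}
q=-\Gamma(1-s\partial_s)\Psi-\tfrac12|\nabla(t\Psi)|^2+\tfrac12\lambda^2(t\Psi)_t^2,\qquad v-\xi=\gamma^{-1}\big(\nabla(t\Psi)+\lambda^2(t\Psi)_t\,\xi\big).
\end{equation}

Write $\xi=y+zN(y)$ with $y\in\Sigma$. A \emph{series} will mean a formal power series in $(s,z)$ with coefficients in $C^\infty(\Sigma)$. Put $\Psi^0=\Psi|_{z=0}$ and $\Psi^1=\partial_z\Psi|_{z=0}$.

\begin{proposition}\label{prop:formal}
There are unique series $\Psi,\mu,\tilde\mu$ and $f=f^0(s,y)+f^1(s,y)z-z^2$ such that
\begin{equation}\label{eq:formal}
\calR=0,\qquad q=\mu f,\qquad tDf=\tilde\mu f,
\end{equation}
with $\Psi^0,\Psi^1,f^1=O(s^6)$ and $f^0=s^6H+O(s^7)$. Their coefficients are smooth in $\lambda$. At $s=z=0$ we have $\mu=3\Gamma^2/g$ and $\tilde\mu=-6$. Moreover
\begin{equation}\label{eq:Dz}
v-\xi=O(z)+O(s^6),\qquad tDz=-3z+O(z^2)+O(sz)+O(s^6).
\end{equation}
\end{proposition}

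\begin{proof}
At $s=z=0$ we have $t\nabla z=N$, $tz_t=-y\cdot N$ and $tDz=0$. So the coefficient of $\partial_z^2\Psi$ in $\calR$ there is $g>0$. Given $\Psi^0,\Psi^1=O(s)$, the equation $\calR=0$ therefore determines the series $\Psi$ by recursion in powers of $z$. Modulo $s^{n+1}$, $\Psi$ depends only on $\Psi^0,\Psi^1$ modulo $s^{n+1}$.

\textbf{Step 1: Zero thickness.} Take $\Psi^0=\Psi^1=0$ and $f=-z^2$. By \eqref{eq:qPsi}, $q=O(z^2)$ and $v-\xi=O(z)$, so \eqref{eq:formal} holds for some $\mu,\tilde\mu$. Write $\Psi=\frac12\chi z^2+O(z^3)$ at $s=0$. At $s=z=0$ we find $\calR=3\Gamma+g\chi$, so $\chi=-3\Gamma/g$. Then at $s=0$, by \eqref{eq:qPsi},
\[
q=-\tfrac12(\Gamma\chi+g\chi^2)z^2+O(z^3)=-\frac{3\Gamma^2}{g}z^2+O(z^3),\qquad tDz=\frac{g\chi}{\Gamma}z+O(z^2)=-3z+O(z^2).
\]
The series we seek agree with these modulo $s^6$. This gives \eqref{eq:Dz} and the values of $\mu,\tilde\mu$ at $s=z=0$.

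\textbf{Step 2: The recursion.} A subscript $n$ denotes the coefficient of $s^n$. Let $n\geq6$, and suppose that all coefficients of order less than $n$ are known and \eqref{eq:formal} holds modulo $s^n$. The unknowns $\mu_n,\tilde\mu_n$ enter the coefficients of $s^n$ in $q-\mu f$ and $tDf-\tilde\mu f$ only as $z^2\mu_n$ and $z^2\tilde\mu_n$. They exist, and are unique, exactly when these two coefficients vanish modulo $z^2$.

Let $\calU=(v-\xi)\cdot\nabla_\xi$ at $s=0$. This vectorfield vanishes on $z=0$, and $\calU z=-3z+O(z^2)$. The choice of $\Psi^0_n,\Psi^1_n$ changes $\Psi_n$ by $\delta\Psi=\Psi_n^0+\Psi_n^1z+O(z^2)$. By \eqref{eq:defs}, the variation of $q$ under a variation $\psi$ of $\phi$ is $-\gamma D\psi$. Hence the new unknowns contribute to the two coefficients the terms
\[
\gamma_0(n-1-\calU)\delta\Psi-\mu_0f_n,\qquad (\calU-n-\tilde\mu_0)f_n-2z\,\delta v\cdot N .
\]
Here $\delta v$ is the change in $v_n$. On $z=0$, $\delta v\cdot N$ equals $g\Gamma^{-1}\Psi^1_n$ plus terms linear in $\Psi^0_n$. The coefficients of $z^0$ and $z^1$ give the four equations
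\begin{align*}
(6-n)f_n^0&=\dots,& \Gamma(n-1)\Psi^0_n-3\Gamma^2g^{-1}f^0_n&=\dots,\\
\Gamma(n+2)\Psi^1_n-3\Gamma^2g^{-1}f^1_n&=\dots,& -2g\Gamma^{-1}\Psi^1_n+(3-n)f^1_n&=\dots.
\end{align*}
The right sides in the first line are known. Those in the second line also involve $\Psi^0_n,f^0_n$ and their $y$-derivatives. The determinant of the second line is
\[
\Gamma\big((n+2)(3-n)-6\big)=-\Gamma n(n-1)\neq0 .
\]
So there is a unique solution for $n\geq7$. For $n=6$ the right side of the first equation vanishes by Step 1. We may therefore take $f^0_6=H$, and the other unknowns are then determined.
\end{proof}

\subsection{The Lagrangian parameterization}
A \emph{configuration} on $[t_0,\infty)\times B$, $t_0\geq1$, is a smooth pair $(X,\Phi)$ in which each $X(t,\cdot)$ is an embedding. It defines a potential by $\phi(t,X)=\Phi$, and hence the quantities \eqref{eq:defs}; we require $\gamma>0$. Set
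\[
U=\dot X,\qquad M=(\partial X)^{-1},\qquad J=|\det\partial X|,
\]
\[
\calF=(\calF_1,\calF_2,\calF_3)=\big(U-v,\ (P'\gamma)_t+\nabla\cdot(P'\nabla\phi),\ q|_{\partial B}\big).
\]
Then \eqref{eq:main} is the equation $\calF=0$. We call the configuration \emph{admissible} if the following hold for some $c_0>0$.
\begin{enumerate}
\item[(A1)] The functions $t^{-1}X$, $t^{-1}\Phi$, $t^{-2}M$, $J$, $\phi_t$, $\nabla\phi$, $t\nabla U$ and $t^6q$ are regular.
\item[(A2)] The functions $J$, $\gamma$, $1-\lambda|U|$ and $-t^6\partial_\nu q|_{\partial B}$ are at least $c_0$. Also $|X(t,\beta)-X(t,\beta')|\geq c_0t^{-2}|\beta-\beta'|$.
\item[(A3)] $\calF$ is negligible.
\end{enumerate}
A family of configurations, possibly with different $t_0$ and $\lambda$, is \emph{uniformly admissible} if $\lambda$ is bounded, $c_0$ is fixed, and each $(s,\beta)$-derivative of the functions in (A1) is uniformly bounded.

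\begin{proposition}\label{prop:approx}
For large $t_0$ there is an admissible configuration $(X^a,\Phi^a)$ which satisfies \eqref{eq:asym}, and for which $t^6q-\mu^a(H-\zeta^2)$ is negligible, with $\mu^a\geq c_0$ regular. The Taylor series of $t^{-1}(X^a,\Phi^a)$ at $s=0$ depends only on $P$, $\lambda$ and the data. The functions in \textup{(A1)}, and $\calF$, are smooth in $(\lambda,s,\beta)$.
\end{proposition}

\begin{proof}
By Borel's lemma choose smooth functions $\Psi,\mu,\tilde\mu,f^0,f^1$, depending smoothly on $\lambda$, with the Taylor series of Proposition~\ref{prop:formal}. Substitute $z=s^3\zeta$. Then the errors in \eqref{eq:formal} are smooth in $(s,y,\zeta)$ and flat at $s=0$. The function $\hat f=s^{-6}f$ is smooth and equals $H-\zeta^2$ at $s=0$. By \eqref{eq:Dz},
\[
tDy=O(s^3),\qquad tD\zeta=s^{-3}tDz+3\zeta=O(s).
\]
So $t^2D=-\partial_s+Y$, where $Y$ is a vectorfield in $(y,\zeta)$ which is smooth up to $s=0$.

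Let $X^a(t,\beta)$ be the position at time $t$ of the integral curve of $t^2D$ which starts from $\beta\in B$ at $s=0$. Let $\Phi^a=\phi(t,X^a)$. Then $\calF_1=0$, and $\calF_2=s\calR$ is negligible. Up to a flat error,
\[
t^2D\hat f=s^{-1}(\tilde\mu+6)\hat f,
\]
and $s^{-1}(\tilde\mu+6)$ is smooth. Integrating from $s=0$, and using that $t^6q-\mu\hat f$ is flat, gives the statement about $q$, with $\mu^a=3\Gamma^2/g$ at $s=0$. In particular $\calF_3$ is negligible.

The map $X^a(t,\cdot)$ is the composition of three maps: the flow above, the map $(y,\zeta)\mapsto(y,s^3\zeta)$, and $(y,z)\mapsto t(\xi+sb(\xi))$. This gives the assertions about $X$, $M$ and $J$. Finally $\phi/t$, $\phi_t$, $\nabla\phi$ and $t\nabla v$ are smooth in $(s,\xi)$, hence regular, and along the flow $v=y+O(s^3)$ and $\gamma\to\Gamma(y)$.
\end{proof}

\section{The Linear Theory}\label{sec:linear}

In this section $(X^a,\Phi^a)$ is any admissible configuration, and we consider
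\begin{equation}\label{eq:u}
(X,\Phi)=(X^a,\Phi^a)+t^{-10}u,\qquad \|u\|_{C^3}\leq\delta_0,
\end{equation}
with $\delta_0$ small. We write $\calF(u)$ for the corresponding error. All constants are uniform over uniformly admissible families.

\subsection{The linearized equations}
Call an expression \emph{controlled} if it is a smooth function, with bounded derivatives, of $s$, $\beta$ and the $(t,\beta)$-derivatives of $u$ of order at most two. Let $u'$ denote the first three components of $u$. Then
\[
M=M^a(I+t^{-10}\partial u'\,M^a)^{-1},\qquad \nabla\phi=M^{\mathsf T}\partial\Phi,\qquad \phi_t=\dot\Phi-U\cdot\nabla\phi,
\]
and $t^{-2}M^a$ is regular. Consider $t^{-2}M$, $J$, $U$, $\phi_t$, $\nabla\phi$, $q$, their first $(t,\beta)$-derivatives, and $\nabla U$. By the formulas above, each of these differs from its value at $u=0$ by $t^{-8}$ times a controlled expression which vanishes at $u=0$. It follows that (A2) holds for \eqref{eq:u} with $c_0/2$, and that $\calF(u)-\calF(0)$ is controlled.

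Write a variation $\delta$ of $u$ in the form
\begin{equation}\label{eq:good}
t^{-10}\delta=(Y,\ \psi+Y\cdot\nabla\phi),\qquad Z=MY,
\end{equation}
so that $\psi$ is the Eulerian variation of $\phi$. Then
\begin{equation}\label{eq:Fprime}
\begin{aligned}
\calF_1'\delta&=\dot Y-Y\cdot\nabla v-\gamma^{-1}(\nabla\psi+\lambda^2\psi_tv),\\
\calF_2'\delta&=j^0_t+\nabla\cdot j+Y\cdot\nabla\calF_2,\qquad (j^0,j)=P'(-\lambda^2\psi_t,\nabla\psi)-P''\gamma^2(D\psi)(1,v),\\
\calF_3'\delta&=-\gamma D\psi+Z\cdot\partial q .
\end{aligned}
\end{equation}

If $P(q)=q$, set $\kappa=\lambda$, $A=J$ and $G=\lambda JMU$. Otherwise set $\kappa=1$, $A=J(\lambda^2P'+P''\gamma^2)$ and $G=\lambda^2JP'MU$. In both cases let
\[
Q=JP'M(I-\lambda^2U\otimes U)M^{\mathsf T},\qquad \frn=JP'\gamma,\qquad a=-\partial_\nu q,\qquad w=\frn\gamma/a,
\]
the last two on $\partial B$. We define $\calL=\calL(u)$ by
\begin{equation}\label{eq:L}
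\begin{aligned}
\frn M\,\calL_1\delta&=\partial_t(\frn Z)-Q\partial\psi-\kappa G\dot\psi,\\
-J\calL_2\delta&=\partial_t(\kappa^2A\dot\psi-\kappa G\cdot\partial\psi)-\dv(Q\partial\psi+\kappa G\dot\psi),\\
-\calL_3\delta&=\gamma\dot\psi+aZ\cdot\nu .
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:coeff}
Under \eqref{eq:u},
\begin{equation}\label{eq:quad}
\|(\calF'(u)-\calL(u))\delta\|_{C^0}\lesssim\|\calF(u)\|_{C^1}\|\delta\|_{C^2}.
\end{equation}
Each of $A,G,Q,w$ is $t^6$ times a controlled expression. There is a constant $m\geq1$ such that, for all $\eta\in\bbR^3$,
\begin{equation}\label{eq:rates}
\begin{gathered}
A,\ Q,\ w\geq m^{-1}t^{-2},\qquad |\dot A|\leq \frac mtA,\qquad|\dot w|\leq\frac mtw,\\
|\dot Q\eta\cdot\eta|\leq\frac mtQ\eta\cdot\eta,\qquad|\dot G\cdot\eta|\leq\frac mt(A\,Q\eta\cdot\eta)^{1/2}.
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
In \eqref{eq:Fprime} replace $v$ by $U$, and hence $D\psi$ by $\dot\psi$. Drop $Y\cdot\nabla\calF_2$ and the part of $\partial q$ tangent to $\partial B$. Since $\psi_t=\dot\psi-MU\cdot\partial\psi$, the modified current satisfies
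\[
Jj^0=-\kappa^2A\dot\psi+\kappa G\cdot\partial\psi,\qquad JM(j-j^0U)=JP'M(\nabla\psi+\lambda^2\psi_tU)=Q\partial\psi+\kappa G\dot\psi .
\]
We also have the general identities
\[
J(j^0_t+\nabla\cdot j)=\partial_t(Jj^0)+\dv\big(JM(j-j^0U)\big),\qquad \dot M=-M\nabla U .
\]
The second gives $M(\dot Y-Y\cdot\nabla U)=\dot Z$. We arrive at \eqref{eq:L} after replacing $\frn\dot Z$ by $\partial_t(\frn Z)$, where
\[
\dot\frn=J\big(\calF_2+\nabla\cdot(P'\gamma\calF_1)\big).
\]
Every term we changed contains $\calF$ or one of its first derivatives. It also contains the factor $t^{-10}$ from \eqref{eq:good} and at most two factors $M=O(t^2)$. This proves \eqref{eq:quad}.

The functions $A$, $t^{-6}w$, $JP'$ and $U$ are regular up to $t^{-2}$ times a controlled expression. So their time derivatives are $O(t^{-2})$, and the first three are bounded below. For $\eta'=M^{\mathsf T}\eta$ we have $|\dot\eta'|\lesssim t^{-1}|\eta'|$, because $\nabla U=O(t^{-1})$. Also $Q\eta\cdot\eta\simeq|\eta'|^2\gtrsim t^{-2}|\eta|^2$. These facts give \eqref{eq:rates}.
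\end{proof}

\subsection{Existence and estimates for the wave equation}
The main part of \eqref{eq:L} is the problem
\begin{equation}\label{eq:wave}
\begin{cases}
\partial_t(\kappa^2A\dot\psi-\kappa G\cdot\partial\psi)-\dv(Q\partial\psi+\kappa G\dot\psi)=F&\text{in }[t_0,T]\times B,\\
\partial_t(w\dot\psi)+(Q\partial\psi+\kappa G\dot\psi)\cdot\nu=h&\text{on }[t_0,T]\times\partial B.
\end{cases}
\end{equation}
In the next statement it is essential that $d$ does not depend on $k$.

\begin{proposition}\label{prop:wave}
Let $T\geq2$, $1\leq t_0<T$, $\Lambda\geq1$ and $0\leq\kappa\leq\kappa_0$. Suppose that $Q$ is symmetric, that \eqref{eq:rates} holds, and that
\begin{equation}\label{eq:coeffder}
|\partial^\alpha(A,G,Q,w)|\leq C_\alpha T^6\Lambda^{([\alpha]-1)_+}\quad\text{for all }\alpha.
\end{equation}
Let $d=2m+12$ and $K=\Lambda T^d$. If $F,h$ are smooth and vanish near $t=T$, then \eqref{eq:wave} has a unique smooth solution which vanishes near $t=T$. For each $k$ there is $k'$, depending only on $k$, such that
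\[
\|\psi\|_{k,K}\lesssim K^6\|(F,h)\|_{k',\Lambda}.
\]
The constant depends only on $k,m,\kappa_0,B$ and the $C_\alpha$.
\end{proposition}

\begin{proof}
The weak form of \eqref{eq:wave} is that, for each $t$ and all $\varphi\in H^1(B)$,
\begin{equation}\label{eq:weak}
\int_B\Big(\varphi\,\partial_t(\kappa^2A\dot\psi-\kappa G\cdot\partial\psi)+(Q\partial\psi+\kappa G\dot\psi)\cdot\partial\varphi\Big)+\int_{\partial B}\varphi\,\partial_t(w\dot\psi)=\int_BF\varphi+\int_{\partial B}h\varphi .
\end{equation}
In Steps 1 and 2, $\psi\in C^\infty([t_0,T];H^1(B))$ is a solution of \eqref{eq:weak} which vanishes near $T$.

\textbf{Step 1: Time derivatives.} Write $\psi_j=\partial_t^j\psi$, and similarly $F_j$, $h_j$. Fix $k$, and put $L=(2k+1)m$ and $R=\|(F,h)\|_{k+1,\Lambda}$. For $j\leq k$ let
\[
E_j=\int_B\big(\kappa^2A\psi_{j+1}^2+Q\partial\psi_j\cdot\partial\psi_j\big)+\int_{\partial B}w\psi_{j+1}^2,\qquad \calE_j=\sup_{[t_0,T]}t^LE_j^{1/2}.
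\]
Integrating $\psi_{j+1}|_{\partial B}$ back from $T$ and using the Poincar\'e inequality, we get
\begin{equation}\label{eq:H1}
t^L\|\psi_j(t)\|_{H^1(B)}\lesssim T^2\calE_j .
\end{equation}

Apply $\partial_t^j$ to \eqref{eq:weak} and then take $\varphi=\psi_{j+1}$. The two terms $\pm\kappa\psi_{j+1}G\cdot\partial\psi_{j+1}$ cancel. The other terms containing $\partial\psi_{j+1}$ are $(Q\partial\psi_j+\Pi_j)\cdot\partial\psi_{j+1}$, where
\[
\Pi_j=\sum_{i=1}^j\binom ji\big((\partial_t^iQ)\partial\psi_{j-i}+\kappa(\partial_t^iG)\psi_{j+1-i}\big).
\]
In these terms, and in $F_j\psi_{j+1}$, we pull out one time derivative. With $r_j=2\int_B(\Pi_j\cdot\partial\psi_j-F_j\psi_j)$, the result is
\[
\frac{\ud}{\ud t}(E_j+r_j)=(2j+1)\Big[\int_B\big(\dot Q\partial\psi_j\cdot\partial\psi_j+2\kappa\psi_{j+1}\dot G\cdot\partial\psi_j-\kappa^2\dot A\psi_{j+1}^2\big)-\int_{\partial B}\dot w\psi_{j+1}^2\Big]+\tilde r_j .
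\]
The remainder $\tilde r_j$ contains $2\int_{\partial B}h_j\psi_{j+1}-2\int_BF_{j+1}\psi_j$. In each of its other terms, $\partial_t^i$ of a coefficient, with $2\leq i\leq j+1$, multiplies two factors whose $L^2$ norms are $\lesssim TE_{j+1-i}^{1/2}$ and $\lesssim TE_j^{1/2}$. By \eqref{eq:coeffder} and \eqref{eq:H1},
\[
t^{2L}(|r_j|+|\tilde r_j|)\lesssim T^8\calE_j\Big(\sum_{l<j}\Lambda^{j-l}\calE_l+T^L\Lambda^{j+1}R\Big).
\]

By \eqref{eq:rates} the square bracket is at most $2mE_j/t$ in absolute value. The choice of $L$ therefore gives
\[
\frac{\ud}{\ud t}\big(t^{2L}(E_j+r_j)\big)\geq-t^{2L}\big(2L|r_j|+|\tilde r_j|\big).
\]
Integrating from $t$ to $T$, we obtain
\[
\calE_j\lesssim T^9\Big(\sum_{l<j}\Lambda^{j-l}\calE_l+T^L\Lambda^{j+1}R\Big).
\]
By induction, $\calE_j\lesssim T^L(T^9\Lambda)^{j+1}R$. With $K_1=\Lambda T^{2m+11}$, this and \eqref{eq:H1} show that for every $k$
\begin{equation}\label{eq:timeder}
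\sup_t\|\partial_t^k\psi\|_{H^1(B)}\lesssim K_1^{k+1}\|(F,h)\|_{k+1,\Lambda}.
\end{equation}

\textbf{Step 2: Spatial derivatives.} Fix $(t_1,\beta_1)$ and let $Q_1=Q(t_1,\beta_1)$, so that $T^{-2}\lesssim Q_1\lesssim T^6$. Introduce variables $(t',\beta')$ by
\[
t=t_1+K_1^{-1}t',\qquad\beta=\beta_1+\ep Q_1^{1/2}\beta',\qquad\ep=K_1^{-3}.
\]
In the bounds for the coefficients and sources, each $t'$-derivative now costs $\Lambda/K_1\leq T^{-13}$. Each $\beta'$-derivative costs $\lesssim\ep T^3\Lambda^3\leq T^{-13}$.

Multiply the interior equation by $\ep^2$. Its coefficients become
\[
Q'=Q_1^{-1/2}QQ_1^{-1/2},\qquad \ep K_1Q_1^{-1/2}G,\qquad \ep^2K_1^2A .
\]
On the unit ball these are bounded with all derivatives. Since $Q'(0)=I$, the matrix $Q'$ is uniformly elliptic on a ball of fixed small radius.

Suppose that this ball meets the boundary, and let $\rho$ be a defining function of $B$. The rescaled domain is defined by $\rho'=\rho/(\ep|Q_1^{1/2}\partial\rho(\beta_1)|)$. The $\beta'$-gradient of $\rho'$ has length one at the origin, and its higher derivatives are $O(\ep T^7)$. So the rescaled boundary is uniformly smooth. Normalize the boundary condition so that its leading term is $Q'\partial_{\beta'}\psi\cdot\partial_{\beta'}\rho'$. This multiplies it by a factor $O(\ep T)$. The other coefficients are then $O(\ep K_1^2T^7)=O(1)$, with all derivatives.

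Thus at $t'=0$ each $\psi^{(j)}=\partial_{t'}^j\psi$ solves a conormal problem $\dv(Q'\partial\psi^{(j)})=F^{(j)}$, $Q'\partial\psi^{(j)}\cdot\partial\rho'=h^{(j)}$, with uniform constants. We use the standard local regularity estimate (see \cite[Ch.~5]{Tay}): for $p\geq1$,
\[
\|\psi^{(j)}\|_{H^{p+1}}\lesssim\|F^{(j)}\|_{H^{p-1}}+\|h^{(j)}\|_{H^{p-1/2}}+\|\psi^{(j)}\|_{H^1},
\]
where the left side is taken over a smaller concentric ball. Apart from the given sources, the right side involves only the $H^{p+1}$ norms of $\psi^{(l)}$ for $l<j$ and the $H^p$ norms of $\psi^{(l)}$ for $l\leq j+2$. By induction on $p$, and on $j$ for fixed $p$, each Sobolev norm is bounded by finitely many of the $H^1$ norms and by a norm of the sources.

The change of variables increases $L^2$ norms by a factor $\lesssim(T/\ep)^{3/2}\leq K_1^5$. So \eqref{eq:timeder} and the Sobolev inequality give
\[
|\partial_{t',\beta'}^\alpha\psi(0)|\lesssim K_1^6\|(F,h)\|_{k',\Lambda},\qquad|\alpha|\leq k .
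\]
On returning to $(t,\beta)$, a time derivative costs $K_1\leq K$ and a spatial derivative costs $\lesssim T/\ep\leq K^3$. This proves smoothness and the estimate, and hence uniqueness.

\textbf{Step 3: Existence.} For $\kappa>0$, restrict \eqref{eq:weak} to an increasing sequence of finite dimensional subspaces of $H^1(B)$ with dense union. This gives linear second order systems of ODEs with positive definite leading matrices. Solve them backwards from zero data at $T$. Step 1 applies to these solutions, because $\psi_{j+1}$ belongs to the same subspace. A weak limit solves \eqref{eq:weak} and lies in $C^\infty([t_0,T];H^1(B))$. For $\kappa=0$ we let $\kappa\to0$, using that the estimates are uniform.
\end{proof}

\begin{corollary}\label{cor:inverse}
Let $T\geq2$ and $\Lambda\geq1$. Assume \eqref{eq:u} and
\begin{equation}\label{eq:uder}
|\partial^\alpha u|\leq C_\alpha\Lambda^{([\alpha]-9)_+}\quad\text{for all }\alpha .
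\end{equation}
If $f=(f_1,f_2,f_3)$ is smooth and supported in $\{t<T\}$, then there is a unique smooth $\delta$, supported in $\{t<T\}$, with $\calL(u)\delta=f$. With $K=\Lambda T^d$, for each $k$ there is $k'$ such that
\[
\|\delta\|_{k,K}\lesssim K^{12}\|f\|_{k',\Lambda}.
\]
\end{corollary}

\begin{proof}
If $T\leq t_0$ there is nothing to prove. A derivative of $u$ of order at most two has weight at most $6$. So \eqref{eq:uder}, Lemma~\ref{lem:coeff} and the chain rule give \eqref{eq:coeffder}. Solve \eqref{eq:wave} with
\[
F=-Jf_2,\qquad h=-\partial_t(\frn f_3/a)-\frn Mf_1\cdot\nu,
\]
and define $Z$ by
\[
\frn Z=-\int_t^T\big(Q\partial\psi+\kappa G\dot\psi+\frn Mf_1\big)\ud t' .
\]
Then $\calL_1\delta=f_1$ and $\calL_2\delta=f_2$. The boundary condition reads $\partial_t(w\dot\psi+\frn Z\cdot\nu+\frn f_3/a)=0$, and gives $\calL_3\delta=f_3$. These steps can be reversed, which proves uniqueness.

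Passing from $f$ to $(F,h)$ costs $T^6\Lambda\leq K$. Solving for $\psi$ costs $K^6$. Passing to $Z$ and then to $\delta$ costs at most $T^{18}K^3\leq K^5$.
\end{proof}

\section{The Iteration}\label{sec:iteration}

We say that negligible functions \emph{tend to zero} if $\sup t^l|\partial^\alpha\,\cdot\,|$ tends to zero for all $l$ and $\alpha$.

\begin{proposition}\label{prop:iteration}
Consider a uniformly admissible sequence of configurations whose errors $\calF(0)$ tend to zero. For all but finitely many members there is a negligible $u$, satisfying \eqref{eq:u}, with $\calF(u)=0$. These functions $u$ tend to zero.
\end{proposition}

\begin{proof}
Define $\calS_\Lambda f$ as follows. Extend $f$ to $\bbR\times\bbR^3$ by Stein's extension operator, first in $t$ and then in $\beta$. Then apply a fixed smooth compactly supported Fourier multiplier, equal to $1$ near the origin, in the variables $(\Lambda t,\Lambda^3\beta)$, and restrict. The extension is bounded for each $\|\cdot\|_{k,K}$, uniformly in $K$ and $t_0$. By Taylor's formula, for $1\leq K\leq\Lambda$,
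\begin{equation}\label{eq:smooth}
\|\calS_\Lambda f\|_{k,\Lambda}\lesssim\|f\|_{C^0},\qquad\|f-\calS_\Lambda f\|_{k,\Lambda}\lesssim(K/\Lambda)^l\|f\|_{k+l,K}.
\end{equation}

Let $\chi$ be a smooth cutoff which is $1$ on $(-\infty,\frac14]$ and $0$ on $[\frac12,\infty)$. For a large $\Lambda_0$ put
\[
\Lambda_{n+1}=\Lambda_n^{3/2},\qquad T_n=\Lambda_n^{1/(4d)},\qquad K_n=\Lambda_nT_n^d=\Lambda_n^{5/4}.
\]
Starting from $u_0=0$, define $\delta_n$ by Corollary~\ref{cor:inverse}, and then $u_{n+1}$:
\[
\calL(u_n)\delta_n=-\chi(t/T_n)\calF(u_n),\qquad \tilde\delta_n=\chi\big(t/(4T_n)\big)\calS_{\Lambda_{n+1}}\delta_n,\qquad u_{n+1}=u_n+\tilde\delta_n .
\]
The second cutoff equals $1$ on the support of $\delta_n$. Also $u_{n+1}$ is supported in $\{t\leq2T_n\}$, and $2T_n\leq T_{n+1}/4$ if $\Lambda_0$ is large. Let $\ep_n=\|\calF(u_n)\|_{C^0}$.

\textbf{One step.} Suppose that
\begin{equation}\label{eq:ind}
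\|\delta_j\|_{C^0}\leq\Lambda_{j+1}^{-10}
\end{equation}
for $j<n$. By \eqref{eq:smooth},
\[
|\partial^\alpha u_n|\lesssim\sum_{j=1}^n\Lambda_j^{[\alpha]-10}\lesssim\Lambda_1^{-1}\Lambda_n^{([\alpha]-9)_+}.
\]
So \eqref{eq:u} and \eqref{eq:uder} hold with $\Lambda=\Lambda_n$, with constants independent of $n$ and $\Lambda_0$. Since $\calF(u)-\calF(0)$ is controlled, $\|\calF(u_n)\|_{k,\Lambda_n}\lesssim_k1$ for every $k$. Interpolation in the variables $(\Lambda_nt,\Lambda_n^3\beta)$ and Corollary~\ref{cor:inverse} now give, for every $k$,
\begin{equation}\label{eq:deltan}
\|\calF(u_n)\|_{k,\Lambda_n}\lesssim_k\ep_n^{9/10},\qquad\|\delta_n\|_{k,K_n}\lesssim_k\Lambda_n^{15}\ep_n^{9/10}.
\end{equation}

If \eqref{eq:ind} also holds for $j=n$, Taylor's formula gives
\[
\calF(u_{n+1})=(1-\chi(t/T_n))\calF(0)+(\calF'-\calL)(u_n)\delta_n+\calF'(u_n)(\tilde\delta_n-\delta_n)+O(\|\tilde\delta_n\|_{C^2}^2).
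\]
Here we used that $u_n=0$ where $\chi(t/T_n)\neq1$. We estimate the terms by \eqref{eq:quad}, \eqref{eq:smooth} and \eqref{eq:deltan}, noting that $K_n/\Lambda_{n+1}=\Lambda_n^{-1/4}$. For every $l$ we obtain
\begin{equation}\label{eq:rec}
\ep_{n+1}\leq C\Lambda_n^{48}\ep_n^{9/5}+C_l\Lambda_n^{-l}\big(\ep_n^{9/10}+\sup t^{4dl}|\calF(0)|\big).
\end{equation}

\textbf{Boundedness.} Suppose in addition that $\ep_n\leq\Lambda_n^{-400}$. If $\Lambda_0$ is large, \eqref{eq:deltan} gives \eqref{eq:ind} for $j=n$. Then \eqref{eq:rec} with $l=601$ gives $\ep_{n+1}\leq\Lambda_n^{-600}=\Lambda_{n+1}^{-400}$. Fix such a $\Lambda_0$. For all but finitely many members of the sequence $\ep_0\leq\Lambda_0^{-400}$, and the iteration then continues indefinitely.

\textbf{Convergence.} If $\ep_n\lesssim\Lambda_n^{-L}$ for all $n$, with some $L\geq400$, then \eqref{eq:rec} gives $\ep_n\lesssim\Lambda_n^{-11L/10}$ for all $n$. Hence $\ep_n\lesssim_L\Lambda_n^{-L}$ for every $L$. By \eqref{eq:smooth} and \eqref{eq:deltan}, the same is true of each $C^k$ norm of $\tilde\delta_n$. Since $\tilde\delta_n$ is supported in $\{t\leq2T_n\}$, the series $u=\sum\tilde\delta_n$ converges in each seminorm $\sup t^l|\partial^\alpha\,\cdot\,|$. So $u$ is negligible and $\calF(u)=0$.

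This convergence is uniform along the sequence of configurations. For fixed $n$, \eqref{eq:rec} shows that $\ep_n\to0$ along the sequence. Therefore $u$ tends to zero.
\end{proof}

\begin{proposition}\label{prop:unique}
Suppose two configurations on $[t_0,\infty)\times B$ satisfy $\calF=0$, one of them is admissible, and their difference is negligible. Then they are equal.
\end{proposition}

\begin{proof}
Take the admissible one as $(X^a,\Phi^a)$, and write the difference as $t^{-10}u$. By \eqref{eq:quad}, $\calL(0)=\calF'(0)$. For $t_1\geq t_0$ let $\omega=\omega(t_1)=\sup_{t\geq t_1}|u|$. The constants below do not depend on $t_1$.

By interpolation, each $C^k$ norm of $u$ on $\{t\geq t_1\}$ is $O(\omega^{9/10})$. If $\omega$ is small, Taylor's formula and $\calF(u)=\calF(0)=0$ show that each $C^k$ norm of $\calL(0)u$ there is $O(\omega^{9/5})$. Apply Corollary~\ref{cor:inverse} on $[t_1,\infty)$, with $\Lambda=1$, to $\calL(0)$ and $\delta=\chi(t/T)u$. Since $u$ is negligible, we get
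\[
\omega\lesssim_l T^{12d}\big(\omega^{9/5}+T^{-l}\big)\qquad\text{for all }T\geq2\text{ and all }l .
\]
If $\omega>0$ is small, the choice $T=\omega^{-1/(48d)}$ and $l=96d$ gives $\omega\lesssim\omega^{3/2}$, a contradiction. So $\omega(t_1)$ avoids an interval $(0,\omega_0)$. It is continuous and tends to zero as $t_1\to\infty$, hence it vanishes identically.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Restrict the configuration of Proposition~\ref{prop:approx} to $[t_0,\infty)$ and let $t_0\to\infty$. Proposition~\ref{prop:iteration} gives, for large $t_0$, a solution of \eqref{eq:main} which differs negligibly from $(X^a,\Phi^a)$. It is admissible and satisfies \eqref{eq:asym}. The function $t^6q-\mu^a(H-\zeta^2)$ is negligible and vanishes on $\partial B$. It is therefore $O(t^{-1}(H-\zeta^2))$, and \eqref{eq:phys} holds after increasing $t_0$. Uniqueness follows from Proposition~\ref{prop:unique}.
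\end{proof}

Admissibility is not affected by translating $t$. By \eqref{eq:phys}, any extension of this solution to an interval $[t_*,\infty)$ is admissible once we translate so that $t_*\geq1$. Proposition~\ref{prop:unique} thus also shows that the solution has a unique maximal extension to the past.

\section{Newtonian limit: Proof of Theorem~\ref{thm:limit}}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
Translating all configurations in time, we may assume that $t_*\geq1$. Let $W^0=(X^0,\Phi^0)$ be the solution for $\lambda=0$. Let $W^{a,\lambda}$ be the configuration of Proposition~\ref{prop:approx}, which for small $\lambda$ is defined on a common interval. Choose a smooth function $\tilde\chi(t)$ supported in that interval and equal to $1$ for large $t$. On $[t_*,\infty)$ consider
\[
W^\lambda=W^0+\tilde\chi(t)\,(W^{a,\lambda}-W^{a,0}).
\]
For large $t$ this is $W^{a,\lambda}$ plus a negligible function independent of $\lambda$. So the quantities in (A1), and the error $\calF$, are smooth in $(\lambda,s,\beta)$, and $\calF$ is flat at $s=0$. Also $\calF=0$ at $\lambda=0$. Condition (A2) holds uniformly for large $t$ by Proposition~\ref{prop:approx}. On the remaining compact interval it holds for small $\lambda$ by continuity.

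Proposition~\ref{prop:iteration} therefore applies along any sequence $\lambda\to0$. It gives solutions $W^\lambda+t^{-10}u^\lambda$ of \eqref{eq:main} on $[t_*,\infty)$, with $u^\lambda$ tending to zero. The stated convergence follows. The function $t^6q$ vanishes on $\partial B$, and converges in $C^1$ to a limit which is bounded below by a positive multiple of $H-\zeta^2$. So \eqref{eq:phys} holds for small $\lambda$. By Proposition~\ref{prop:unique}, these solutions extend those of Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ball}]
Let $P(q)=q$ and $\lambda=0$. Take $\Sigma=\{\xi_3=0,\ |\xi|<2\}$, $H=1-|y|^2$ and $S=0$. Define $R(t)$ by
\[
t=R-\int_R^\infty\big(\sqrt{1+2r^{-6}}-1\big)\ud r .
\]
Then $\dot R=(1+2R^{-6})^{-1/2}$, and $R/t=1+O(s^6)$ is smooth in $s$. Dirichlet's spheroid is the solution
\[
\phi=\frac{\dot R}{2R}(x_1^2+x_2^2-2x_3^2)+\frac12\int_t^\infty R\ddot R\,\ud t',\qquad q=\frac{R\ddot R}2\Big(1-\frac{x_1^2+x_2^2}{R^2}-R^4x_3^2\Big),
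\]
where $R\ddot R=6R^{-6}(1+2R^{-6})^{-2}>0$. The functions
\[
\Psi=\phi/t-\tfrac12|\xi|^2,\qquad f=s^2R^{-4}\big(1-t^2R^{-2}|y|^2\big)-z^2
\]
are smooth in $(s,y,z)$. They satisfy \eqref{eq:formal} exactly, together with the normalizations of Proposition~\ref{prop:formal}. They may therefore be used in the proof of Proposition~\ref{prop:approx}, so the spheroid is the solution given by Theorem~\ref{thm:main}. It extends back to the time $t_*$ at which $R=1$, when it is the unit ball. Now apply Theorem~\ref{thm:limit}.
\end{proof}

\section{Arbitrary global solutions: Proofs of Theorems~\ref{thm:final} and~\ref{thm:rigid}}\label{sec:rigid}

In this section $P(q)=q$ and $c=1$. Thus $V=(\gamma,\nabla\phi)$, $\sigma^2=1+2q$, and the energy-momentum tensor is $T^{\mu\nu}=V^\mu V^\nu+qm^{\mu\nu}$. This tensor is divergence free and has no flux through $\partial\Omega$. In the rest frame of the fluid it is $\operatorname{diag}(1+q,q,q,q)$, so it is positive semidefinite. For any smooth function $\Theta(t,x)$,
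\begin{equation}\label{eq:virial}
\frac{\ud^2}{\ud t^2}\int_{\Omega_t}T^{00}\Theta\,\ud x=\int_{\Omega_t}T^{\mu\nu}\partial_\mu\partial_\nu\Theta\,\ud x .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:final}]
Since $|v|<1$, we have $\Omega_t\subset\{|x|\leq t+C\}$. If $F$ is smooth and convex, then $\Theta=tF(x/t)$ is convex in $(t,x)$. By \eqref{eq:virial}, $t\int T^{00}F(x/t)\,\ud x$ is a convex function of $t$, and it is $O(t)$. Hence $\int T^{00}F(x/t)\,\ud x$ converges. On a ball every smooth function is a difference of two convex ones, so the weak limit exists.

For the solutions of Theorem~\ref{thm:main} the limit is $2\Gamma^2\sqrt H\,\ud A$ on $\{H\geq0\}$, by \eqref{eq:asym}. Finite sums of point masses in the open unit ball are weakly dense. Given such a sum, choose an embedded closed disc which contains the points in its interior. Let $\Sigma$ be a slightly larger open disc, and let $H_0$ be the function $1-|y|^2$ in coordinates in which the closed disc is the unit disc. Take $H=h^2H_0$ with $h>0$ smooth. Then $B$ is diffeomorphic to a ball, and by concentrating $h$ near the points we approximate the given sum.
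\end{proof}

We turn to spherical symmetry. Let $r=|x|$, and define $\ell\geq0$ and $\theta$ by
\[
\gamma=e^\ell\cosh\theta,\qquad\phi_r=e^\ell\sinh\theta .
\]
On the boundary $\ell=0$. With $\alpha^\pm=\gamma\pm\phi_r=e^{\ell\pm\theta}$, the wave equation becomes
\begin{equation}\label{eq:char}
\alpha^\pm_t\pm\alpha^\pm_r=-\frac{\alpha^+-\alpha^-}{r}.
\end{equation}

\begin{lemma}\label{lem:radial}
Every spherically symmetric global solution is a shell $R_-(t)\leq r\leq R_+(t)$, with $\ddot R_+>0>\ddot R_-$. Define $\theta_\infty>0$ by $\cosh\theta_\infty=\bfE/\bfN$. After a translation in time, uniformly on $\Omega_t$,
\begin{equation}\label{eq:radasym}
\ell=O(t^{-3}),\qquad\theta=\theta_\infty+O(t^{-3}),\qquad r=t\tanh\theta_\infty+O(t^{-2}).
\end{equation}
\end{lemma}

\begin{proof}
We begin with a virial argument, as in \cite{Sid1,WH}. Since $\gamma\geq1$, we have $(\gamma-1)^2\leq\gamma^2-1=|\nabla\phi|^2+2q$. Therefore
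\[
T^{00}-\gamma=\tfrac12\big((\gamma-1)^2+|\nabla\phi|^2\big)\leq|\nabla\phi|^2+3q=\sum_iT^{ii}.
\]
By \eqref{eq:virial} with $\Theta=|x|^2$, the second derivative of $\int T^{00}|x|^2\ud x$ is at least $2(\bfE-\bfN)$. So the outer radius satisfies $R_+\gtrsim t$. On the other hand $|\Omega_t|\leq\bfN$. The body is therefore not a ball but a shell, of thickness $R_+-R_-=O(t^{-2})$.

By \eqref{eq:defs}, $\gamma D\nabla\phi=-\nabla q$. On the boundary $\phi_r=\sinh\theta$ and $\dot R_\pm=\tanh\theta$. So \eqref{eq:phys} gives $\ddot R_+>0>\ddot R_-$. The thickness is thus positive, convex and $O(t^{-2})$. Comparing its values at $t/2$ and $t$, we get
\[
0\leq\dot R_--\dot R_+\lesssim t^{-3}.
\]
It follows that $\dot R_+$ increases and $\dot R_-$ decreases to a common limit, with error $O(t^{-3})$. The limit is positive because $R_+\gtrsim t$, and it is less than $\dot R_-(t_0)<1$. Call it $\tanh\theta_\infty$. Integration and a translation in time give the last statement in \eqref{eq:radasym}. We also see that $\alpha^\pm=e^{\pm\theta_\infty}+O(t^{-3})$ on the boundary.

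The speeds $|\dot R_\pm|$ stay away from $1$. So for large $t$, each backward characteristic of \eqref{eq:char} from a point of $\Omega_t$ reaches the boundary in time $O(t^{-2})$. Fix a large $t_1$, and let $\bar\alpha(t)$ be the supremum of $\alpha^\pm$ over the times $[t_1,t]$. Then \eqref{eq:char} gives
\[
\bar\alpha(t)\leq\bar\alpha(t_1+1)+C+Ct_1^{-3}\bar\alpha(t).
\]
Hence $\alpha^\pm$ is bounded. Using \eqref{eq:char} again, $\alpha^\pm=e^{\pm\theta_\infty}+O(t^{-3})$ throughout $\Omega_t$, which proves \eqref{eq:radasym}. Finally $T^{00}/\gamma\to\cosh\theta_\infty$ uniformly, so $\bfE=\bfN\cosh\theta_\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
The data \eqref{eq:shell} are invariant under rotations. By the uniqueness statements in Proposition~\ref{prop:formal} and Theorem~\ref{thm:main}, the corresponding solution is spherically symmetric. By \eqref{eq:asym} it has particle number $\bfN$ and energy $\bfE$. We mark its quantities with a bar, and compare it with an arbitrary spherically symmetric global solution having the same $\bfN$ and $\bfE$. Both are normalized as in Lemma~\ref{lem:radial}. Put $\Gamma=\cosh\theta_\infty$ and $\varpi=\sinh\theta_\infty$.

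\textbf{Step 1: Comoving coordinates.} Let
\[
\tau=t-\phi,\qquad n=\int_{R_-(t)}^r\gamma\,r'^2\,\ud r'\in\Big[0,\frac{\bfN}{4\pi}\Big].
\]
Then $\ud\tau=\gamma\,\ud t-\phi_r\ud r$ and $\ud n=r^2(\gamma\,\ud r-\phi_r\ud t)$. So $n$ labels the flow lines, and along them $D\tau=e^\ell/\cosh\theta=\Gamma^{-1}+O(t^{-3})$. Across the shell $\tau$ varies by $O(t^{-2})$. After adding a constant to $\phi$, we thus have $\tau=t/\Gamma+O(t^{-2})$.

For large $\tau$ we use $(\tau,n)$ as coordinates. In them
\begin{equation}\label{eq:region}
\ell=O(\tau^{-3}),\qquad\theta=\theta_\infty+O(\tau^{-3}),\qquad r=\varpi\tau+O(\tau^{-2}).
\end{equation}
Since $f_t\pm f_r=e^{\ell\mp\theta}(f_\tau\pm r^2f_n)$, the equations \eqref{eq:char} and the definitions of $\tau,n$ give
\[
\ell_\tau+r^2\theta_n=-\frac{2e^{-\ell}\sinh\theta}{r},\qquad\theta_\tau+r^2\ell_n=0,\qquad r_\tau=e^{-\ell}\sinh\theta,\qquad r^2r_n=e^{-\ell}\cosh\theta .
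\]
We remove the leading source term by setting $\vartheta=\theta+2\varpi n/r^3$. Then
\begin{equation}\label{eq:comoving}
\begin{aligned}
\ell_\tau+r^2\vartheta_n&=F_1:=-\frac2r\big(e^{-\ell}\sinh\theta-\varpi\big)-\frac{6\varpi n}{r^4}e^{-\ell}\cosh\theta,\\
\vartheta_\tau+r^2\ell_n&=F_2:=-\frac{6\varpi n}{r^4}e^{-\ell}\sinh\theta .
\end{aligned}
\end{equation}

Regard $F_1,F_2$ as functions of $(\ell,\vartheta,r,n)$. In the range \eqref{eq:region},
\[
\partial_\ell F_1=\frac{2\varpi}r+O(\tau^{-4}),\qquad\partial_\vartheta F_1=-\frac{2\Gamma}r+O(\tau^{-4}).
\]
The functions $F_1$, $F_2$, $\partial_rF_1$ and the first derivatives of $F_2$ are $O(\tau^{-4})$ there. For the barred solution, $\bar\ell$ and $\bar\theta$ are regular, so $\bar\ell_\tau$ and $\bar\vartheta_\tau$ are $O(\tau^{-2})$. Then \eqref{eq:comoving} gives $\bar\ell_n,\bar\vartheta_n=O(\tau^{-4})$. We need no bounds on derivatives of the other solution.

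\textbf{Step 2: The difference.} Write $\delta\ell=\ell-\bar\ell$, and similarly $\delta\vartheta$ and $\delta r$. Subtracting the two copies of \eqref{eq:comoving}, we find
\[
\delta\ell_\tau+r^2\delta\vartheta_n=\frac2r(\varpi\,\delta\ell-\Gamma\,\delta\vartheta)+e_1,\qquad\delta\vartheta_\tau+r^2\delta\ell_n=e_2,
\]
where
\[
|e_1|+|e_2|\lesssim\tau^{-4}(|\delta\ell|+|\delta\vartheta|)+\tau^{-3}|\delta r|,\qquad|\delta r_\tau|\lesssim|\delta\ell|+|\delta\vartheta|+\tau^{-4}|\delta r| .
\]
Multiply the two equations by $\delta\ell$ and $\delta\vartheta$, and integrate in $n$. As $\delta\ell=0$ at both ends,
\[
\frac12\frac{\ud}{\ud\tau}\int(\delta\ell^2+\delta\vartheta^2)\,\ud n=\int\Big(\frac{2\varpi}r\delta\ell^2+\Big((r^2)_n-\frac{2\Gamma}r\Big)\delta\ell\,\delta\vartheta+e_1\delta\ell+e_2\delta\vartheta\Big)\ud n .
\]
The first term on the right is nonnegative. In the second, $(r^2)_n=2e^{-\ell}\cosh\theta/r=2\Gamma/r+O(\tau^{-4})$. Therefore
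\[
W=\int\big(\tau^3(\delta\ell^2+\delta\vartheta^2)+\delta r^2\big)\ud n\qquad\text{satisfies}\qquad \frac{\ud W}{\ud\tau}\geq-C\tau^{-3/2}W .
\]
So $W\exp(-2C\tau^{-1/2})$ is nondecreasing. But $W=O(\tau^{-3})$ by \eqref{eq:region}. Hence $W=0$ for all large $\tau$.

For both solutions $t_\tau=e^{-\ell}\cosh\theta$ and $t-\Gamma\tau\to0$, so the functions $t(\tau,n)$ agree as well. Thus the domains and the potentials coincide for large $t$. After relabeling the particles, Proposition~\ref{prop:unique} shows that the two solutions coincide wherever both are defined.
\end{proof}

\end{document}
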